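\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\D{{\mathbb D}}
\def\W{{\mathcal W}}
\def\G{{\mathcal G}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\g{{\mathfrak g}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\Tor{\mathrm{Tor}}
\def\aut{\mathrm{aut}_1}
\def\Lt{\otimes^{\mathbf L}}

\begin{document}

\title[A counterexample to Jacobsson's conjecture]
{A counterexample to Jacobsson's conjecture on the Gottlieb elements of a formal space}
\author{Claude}
\date{Autonomous unpublished manuscript}

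\keywords{Gottlieb elements, formal spaces, bigraded model, derivations}
\subjclass[2020]{Primary: 55P62; Secondary: 13D03, 16E45}

\begin{abstract}
We construct a simply connected formal space, with finitely generated rational cohomology, whose bigraded model has a Gottlieb element of lower degree three. This disproves the conjecture, attributed to Jacobsson, that the Gottlieb elements of a formal space occur only in lower degrees zero and one. The even-degree case of the conjecture, for finitely generated cohomology, is a theorem of Dupont, Lupton and Smith. Our construction starts from an explicit DG module with nine-dimensional cohomology. This module also shows that the analogue for modules of the $2N$-conjecture on Gottlieb elements is false.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a simply connected space of finite type. Evaluation at the base point gives a homomorphism $\pi_n(\aut(X))\to\pi_n(X)$, whose image is the $n$th \emph{Gottlieb group} of $X$ \cite{Got}. The rational Gottlieb groups can be read off from the Sullivan minimal model $(\Lambda V,d)$. A derivation $\theta$ of $\Lambda V$ that lowers degrees by $n$ is a \emph{derivation cycle} if $d\theta=(-1)^n\theta d$. Such a cycle restricts to a linear form $V^n\to\Q$, and the forms that arise in this way make up the Gottlieb group of $X_\Q$ \cite[Pro.29.8]{FHT}. As in \cite{LS}, we call $x\in V^n$ a \emph{Gottlieb element} if $\theta(x)=1$ for some derivation cycle $\theta$.

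When $X$ is formal, its minimal model is the \emph{bigraded model} of Halperin and Stasheff \cite{HS}. This is the minimal free resolution of the algebra $H^*(X;\Q)$, and it comes with a lower grading $V=\bigoplus_{j\geq0}V_j$. The spaces $V_0$ and $V_1$ correspond to the generators and the relations of the cohomology, and the remaining $V_j$ to higher syzygies. Generators and relations can both be Gottlieb elements, as the odd and even spheres show. The following conjecture, attributed to Jacobsson, says that syzygies never are.

\begin{conjecture}[{see \cite[Conj.1.1]{LS}}]\label{conj:J}
The Gottlieb elements of a formal space occur only in lower degrees $0$ and $1$. That is, the linear form of any derivation cycle of the bigraded model vanishes on $V_j$ for $j\geq2$.
\end{conjecture}

The conjecture holds when $V$ is finite-dimensional, because then $V=V_0\oplus V_1$ \cite{FH}. Dupont studied the general case in unpublished work. Lupton and Smith completed one of his arguments and proved that, if $H^*(X;\Q)$ is finitely generated, every Gottlieb element of even degree lies in $V_0$ \cite[Th.2]{LS}. This left the odd-degree case. We show that it is false, under the same finiteness hypothesis.

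\begin{introtheorem}\label{main}
There is a simply connected formal space $X$, with $H^*(X;\Q)$ a finitely generated algebra, whose bigraded model $(\Lambda V,d)$ has a Gottlieb element $x\in V_3$. More precisely, there is a derivation cycle $\theta$ with $\theta(x)=1$ and $\theta(V_j)\subseteq(\Lambda V)_{j-3}$ for all $j$.
\end{introtheorem}

In the language of commutative algebra, Theorem \ref{main} gives a finitely generated graded-commutative algebra whose third cotangent module has a free summand (see Remarks \ref{rem:end}). Free summands of the first cotangent module, the conormal module, were studied by Iyengar \cite{Iy}. Briggs and Iyengar \cite{BI} proved that, for a local ring essentially of finite type over a field, no higher cotangent module has finite projective dimension unless the ring is a complete intersection.

A second question on the location of Gottlieb elements is the \emph{$2N$-conjecture} of F\'elix, Halperin and Thomas.

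\begin{conjecture}[{\cite[p.518]{FHT}}]\label{conj:2N}
If $H^*(X;\Q)$ is finite-dimensional and vanishes above degree $N$, then every rational Gottlieb element of $X$ has degree less than $2N$.
\end{conjecture}

Lupton and Smith proved this for a Gottlieb element whose differential is a monomial \cite[Th.3]{LS}. The conjecture has a natural extension to modules. Given a derivation cycle $\theta$ of odd degree of a DG algebra $C$, we define a \emph{$\theta$-module} to be a DG $C$-module $M$ with an operator $\theta_M$, of the same degree as $\theta$, such that
\begin{equation}\label{eq:thetamod}
d\theta_M+\theta_Md=0\quad\text{and}\quad\theta_M(cm)=\theta(c)m+(-1)^{|c|}c\,\theta_M(m).
\end{equation}
The algebra $C$ is itself a $\theta$-module. One might hope to prove Conjecture \ref{conj:2N} by bounding the degree of $\theta$ in terms of the cohomology of an arbitrary $\theta$-module. The starting point for Theorem \ref{main} is that the $2N$ bound fails in this generality.

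\begin{introtheorem}\label{module}
There are a Sullivan minimal model $C$ on five generators, a derivation cycle $\theta$ of $C$ giving a Gottlieb element of degree $51$, and a $\theta$-module $M$ whose cohomology is nine-dimensional and lies in degrees $0$ through $24$.
\end{introtheorem}

We do not settle Conjecture \ref{conj:2N} itself. The space of Theorem \ref{main} has infinite-dimensional cohomology, so the restriction of Conjecture \ref{conj:J} to finite complexes is not settled here either.

Here is the plan of the proof of Theorem \ref{main}. We begin with a free DG algebra $W$, over a polynomial ring $S$, that has a Gottlieb element of lower degree $3$. It is not a bigraded model, because it has homology in positive lower degrees. We truncate $W$, and then remove the unwanted homology one degree at a time by mapping it injectively to suitable $\theta$-modules and passing to the fibre. The last of these steps uses the module of Section \ref{sec2}. The algebra $W$ is designed so that the required maps exist after inverting any one variable of $S$, and we then clear denominators. What remains is supported at the origin of $\mathrm{Spec}\,S$, and it vanishes by the acyclicity lemma of Peskine and Szpiro \cite{PS}. The clearing of denominators is in the spirit of Elkik \cite{El}, and the use of depth recalls Bruns' constructions of free resolutions \cite{Br}.

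The paper is organized as follows. In Section \ref{sec2}, we construct the module and prove Theorem \ref{module}. In Section \ref{sec3}, we introduce $W$ and describe its localizations. In Section \ref{sec4}, we reduce to a module whose homology, away from the origin, lies in lower degrees $0$ and $1$. We remove the last homology in Section \ref{sec5}. In Section \ref{sec6}, we put a multiplication on the result and prove Theorem \ref{main}.

\subsection*{Conventions}
We work over $\Q$. From now on, \emph{degree} means lower degree, so that differentials have degree $-1$. Our objects carry further $\Z$-gradings, called \emph{weights}, which differentials and morphisms preserve. Signs are governed by \emph{parity}, which is the degree plus one designated weight, modulo $2$. For example, in a bigraded model, an element of $V_j$ of cohomological degree $n$ has degree $j$ and weight $n+j$.

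We write $N[k]$ for the shift of $N$ up by $k$ degrees, and we call a shift of weights a \emph{twist}. Morphisms of DG modules are taken in the derived category. The \emph{fibre} of a morphism is its cone shifted by $-1$. Iterated extensions are always finite.

\section{A Module That Violates the $2N$ Bound}\label{sec2}

Fix an integer $r\geq4$, and put $\rho=2r+1$ and $\kappa=2r-1$. Let $C=\Lambda(a,y,v,b,x)$, with degree and designated weight $\omega$ as follows:
$$
\begin{array}{c|ccccc}
 & a & y & v & b & x\\ \hline
\text{degree} & 0&0&1&2&3\\
\omega & 2&\rho-2&\rho&2\rho-2&2\rho
\end{array}
$$
Thus $a,v,b$ are even and $y,x$ are odd. The differential is
$$da=dy=0,\qquad dv=ay,\qquad db=vy,\qquad dx=v^2-2ab.$$
Since $x$ occurs in no differential, $\theta=\partial/\partial x$ is a derivation cycle. It has degree $-3$ and weight $-2\rho$.

\begin{proposition}\label{seed}
There is a $\theta$-module $M$, lying in non-negative degrees and weights, whose homology is concentrated in degree $0$. This homology has a basis $m_0,\dots,m_{2r}$, where $m_k$ has weight $k$ and $am_k=m_{k+2}$, with $m_k=0$ for $k>2r$.
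\end{proposition}

\begin{proof}
The differential of $C$ is quadratic, so $C$ is the cochain algebra of a graded Lie algebra $\g$. A generator of $C$ of degree $j$ and weight $w$ is dual to a basis element of $\g$ of degree $-j-1$ and weight $-w$. Let $e$ (odd) and $z$ (even) be dual to $a$ and $y$, and let $f=[z,e]$. Then $f$, $[z,f]$ and $\alpha=\frac12[f,f]$ are non-zero multiples of the elements dual to $v$, $b$ and $x$. The element $\alpha$ is central. Also $[e,e]=0$ and $[z,[z,f]]=0$. In the enveloping algebra $U$ of $\g$, we therefore have
\begin{gather}
e^2=0,\qquad \alpha=(ze-ez)^2=zeze+ezez-ez^2e,\label{eq:U1}\\
z^3e-3z^2ez+3zez^2-ez^3=0.\label{eq:U2}
\end{gather}

Let $P$ be the free right $U$-module on $p_0,\dots,p_{\kappa+1}$, where $p_k$ has degree $0$ and weight $-k$. Put $p_k=0$ for all other $k$. Define a $U$-linear map by
$$d\,p_k=p_{k-2}\,e+p_{k-\kappa}\,z.$$
Then $d^2=0$, because $e^2=0$ and $p_{k-\kappa-2}=0$ for $k\leq\kappa+1$.

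We claim that multiplication by $\alpha$ is null-homotopic on $P$. Set
$$\lambda_0=\lambda_1=1,\qquad\lambda_2=\lambda_3=\tfrac23,\qquad\lambda_{\kappa-2}=\lambda_{\kappa-1}=\tfrac13,$$
and $\lambda_k=0$ for all other $k$. The indices listed are distinct, since $\kappa\geq7$. Set $\epsilon_k=\frac13$ for $k=\kappa-2,\kappa-1$, and $\epsilon_k=0$ otherwise. Define a $U$-linear map $\eta$, of degree $-3$ and weight $-2\rho$, by
\begin{align*}
\eta(p_k)&=p_{k+2}\,u_k+p_{k+\kappa}\,eze+\epsilon_k\,p_{k-\kappa+4}\,z^3,\\
u_k&=zez-\lambda_kz^2e-(1-\lambda_{k+2})ez^2 .
\end{align*}
Using $e^2=0$, we find that $(d\eta+\eta d)(p_k)$ equals
$$
\begin{array}{ll}
p_k\,(eu_k+zeze)&\text{for }k=0,1,\\[3pt]
p_k\,(eu_k+u_{k-2}e)+p_{k-\kappa+2}\,(zu_k+\tfrac13ez^3)&\text{for }2\leq k\leq\kappa-1,\\[3pt]
p_k\,(u_{k-2}e+ezez)+p_{k-\kappa+2}\,(u_{k-\kappa}z+\tfrac13z^3e)&\text{for }k=\kappa,\kappa+1.
\end{array}
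$$
Now $eu_k=ezez-\lambda_kez^2e$ and $u_{k-2}e=zeze-(1-\lambda_k)ez^2e$. By \eqref{eq:U1}, the coefficient of $p_k$ is $\alpha$ in all three lines. In the second line, $p_{k-\kappa+2}$ is non-zero only for $k=\kappa-2,\kappa-1$, and then $u_k=zez-\frac13z^2e-ez^2$. In the third line, $u_{k-\kappa}=zez-z^2e-\frac13ez^2$. In both cases the coefficient of $p_{k-\kappa+2}$ is $\pm\frac13$ times the left side of \eqref{eq:U2}. This proves the claim.

Let $M=C\otimes P^*$ be the Chevalley--Eilenberg cochain complex of $\g$ with coefficients in the graded dual of $P$. Its differential is
$$d\otimes1+1\otimes d^*+\sum_c\pm\,c\otimes c^*,$$
where $c$ runs over the five generators and $c^*\in\g$ is dual to $c$. The commutator of this differential with $\theta\otimes1$ is $\pm1\otimes x^*$, which is a non-zero multiple of $1\otimes\alpha$. Since $\eta$ is $U$-linear, its commutator with the $C$-linear map $1\otimes\eta^*$ is $\pm1\otimes\alpha$. Hence $\theta_M=\theta\otimes1+\gamma\,(1\otimes\eta^*)$ satisfies \eqref{eq:thetamod} for a suitable $\gamma\in\Q$.

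The homology of $M$ is dual to $\Tor^U(P,\Q)$. As $P$ is a minimal complex of free modules, this is $P\otimes_U\Q$, with basis the classes of the $p_k$. Up to sign, the class $a\in H^1(\g)$ acts on it by the coefficient of $e$ in the differential of $P$. Changing signs in the dual basis gives $am_k=m_{k+2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{module}]
Take $r=4$, and give an element of degree $j$ and weight $\omega$ the cohomological degree $3\omega-j$. Then $C$ is a Sullivan minimal model whose generators have cohomological degrees $6,21,26,46,51$. The cohomology of $M$ has one basis element in each of the degrees $0,3,\dots,24$.
\end{proof}

\begin{remark}
The complex $P$ consists of two strings of $e$'s, with the end of each joined by $z$ to the beginning of the other. It is modelled on the band modules of Gelfand and Ponomarev \cite{GP}.
\end{remark}

\section{A Gottlieb Element That Is Locally Trivial}\label{sec3}

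Let $S=\Q[s_1,\dots,s_{54}]$ and $S^+=S[s_0]$, in degree $0$. Let $W$ be the free graded-commutative $S^+$-algebra on generators
$$v_I\ \ (|I|\leq1)\qquad\text{and}\qquad x_I\ \ (|I|\leq3),\qquad I\subseteq\{0,1,\dots,54\},$$
where $v_I$ has degree $1-|I|$ and $x_I$ has degree $3-|I|$. We write $v=v_\emptyset$ and $x=x_\emptyset$. We use three weights $(\ell,\sigma,\mu)$, of which $\ell$ determines parity:
$$
\begin{array}{c|cccc}
 & s_0 & s_i\ (i\geq1) & v_I & x_I\\ \hline
\ell & 0&0&1&2\\
\sigma & 1&0&-|I\cap\{0\}|&-|I\cap\{0\}|\\
\mu & 0&1&-|I\setminus\{0\}|&-|I\setminus\{0\}|
\end{array}
$$
Let $K=S^+\otimes\Lambda(\xi_0,\dots,\xi_{54})$ be the Koszul complex, with $d\xi_i=s_i$. In $K\otimes_{S^+}W$, consider
$$\mathbf v=v-\sum_i\xi_iv_i\qquad\text{and}\qquad\mathbf x=\sum_I\xi_Ix_I.$$
We define an $S^+$-linear differential on $W$ by the equations
\begin{equation}\label{eq:bold}
d\mathbf v=0,\qquad d\mathbf x=\mathbf v^2.
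\end{equation}
This is a truncated form of Haefliger's construction for spaces of sections \cite{Hae}. The equations imply $d^2=0$. Comparing coefficients gives $dv_i=dx_{ijk}=0$ and
\begin{equation}\label{eq:dW}
\begin{aligned}
dv&=\sum_is_iv_i,& dx&=v^2-\sum_is_ix_i,\\
dx_i&=2vv_i+\sum_{j\neq i}\pm s_jx_{ij},\qquad& dx_{ij}&=\pm2v_iv_j+\sum_{k\neq i,j}\pm s_kx_{ijk}.
\end{aligned}
\end{equation}
Again $x$ occurs in no differential, so $\theta=\partial/\partial x$ is a derivation cycle of $W$.

We encode $\theta$ as a first-order deformation. Let $\D=\Q[t]/(t^2)$, where $t$ has degree $2$ and weights $(2,0,0)$, and let
$$\W=(\D\otimes W,\ d+t\theta).$$
For a DG module $N$ over $\W$, we call $\overline N=\Q\Lt_\D N$ its \emph{reduction}. There is a natural exact triangle
\begin{equation}\label{eq:tri}
t\overline N\longrightarrow N\longrightarrow\overline N,
\end{equation}
where $t\overline N$ denotes $\overline N$ shifted by the degree and weights of $t$.

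For $1\leq i\leq54$, put $S_i=S[s_i^{-1}]$ and $S_i^+=S^+[s_i^{-1}]$. Let $Y_i\subset W$ be the free $\Q$-subalgebra generated by those $v_I$ and $x_I$ that have degree $0$ and satisfy $i\notin I$. All generators of $Y_i$ have $\ell\geq1$, and $v_0$ is one of them. Put $R_i=S_i^+\otimes Y_i$.

\begin{lemma}\label{local}
The inclusion $\D\otimes R_i\to\W[s_i^{-1}]$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $g_I$, with $g=v$ or $g=x$, be a generator of positive degree such that $i\notin I$. By \eqref{eq:dW}, the element $(d+t\theta)g_I$ is $\pm s_ig_{I\cup\{i\}}$ plus other terms. Apart from coefficients in $\D\otimes S^+$, these other terms involve only generators whose index sets omit $i$ and, when $g=x$, the generator $v_i$. After inverting $s_i$, we may therefore replace each $g_{I\cup\{i\}}$ by $(d+t\theta)g_I$ in the list of free generators, first for $g=v$ and then for $g=x$. This exhibits $\W[s_i^{-1}]$ as the tensor product of $\D\otimes R_i$ with a contractible algebra.
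\end{proof}

Restriction thus identifies the derived category of $\W[s_i^{-1}]$ with that of $\D\otimes R_i$. Both algebras are free over $\Q[s_0]$, so the same holds modulo any power of $s_0$. We make these identifications without further comment.

Call a DG module \emph{finite} if its total homology is finitely generated over $S^+$.

\begin{lemma}\label{spread}
Consider DG modules over $\W$, or over $\W/(s_0^m)$, and let $1\leq i\leq54$.
\begin{itemize}
\item[(a)] Let $N$ and $E$ be finite, and let $\phi\colon N[s_i^{-1}]\to E[s_i^{-1}]$ be a morphism. For some $k$, the morphism $s_i^k\phi$ is the localization of a morphism from $N$ to a $\mu$-twist of $E$.
\item[(b)] Let $E_1,\dots,E_n$ be finite, and let $\G$ be an iterated extension of their localizations at $s_i$. Then $\G\simeq E[s_i^{-1}]$, where $E$ is an iterated extension of $\mu$-twists of $E_1,\dots,E_n$.
\end{itemize}
\end{lemma}

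\begin{proof}
The base algebra is finitely generated and lies in non-negative degrees. So $N$ has a bounded below semifree resolution with finitely many generators in each degree, and $E$ may be replaced by a bounded complex. The resulting Hom complex commutes with localization, which gives (a). For (b), use induction on $n$ and apply (a) to the connecting morphism of the last extension. Multiplying this morphism by the unit $s_i^k$ does not change its cone.
\end{proof}

We need two simple modules. The first is
$$T=S^+[v]/(v^4),$$
with zero differential. It is a quotient of $\W$: send $t$ to $-v^2$, and send every $v_I$ and $x_I$ other than $v$ to zero. Note that
$$T=(\D\otimes S^+)\oplus(\D\otimes S^+)v\qquad\text{and}\qquad\overline T=S^+\oplus S^+v,$$
and that the generators of $Y_i$ act on $T$ as zero. We write $T\langle k,l\rangle$ for any twist of $T[k]$ in which the generator $1$ has $\ell=l$.

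The second is a truncation of $\W$. Let $J\subset\W$ be the ideal generated by the monomials with $\ell\geq52$ in the generators $v_I,x_I$ other than $x$. It is a DG ideal, because $x$ occurs in no differential. Put
$$N^0=\W/J.$$
This module is free over $\D\otimes S^+$. Each generator other than $x$ has degree at most its $\ell$-weight. Hence $\overline{N^0}$ is a complex of finitely generated free $S^+$-modules, in degrees $0$ through $54$ and with $\ell\leq53$.

\section{Lowering the Homology}\label{sec4}

We say that a complex of $S^+_i$-modules has \emph{length at most $j$} if it is quasi-isomorphic to a complex of finitely generated projective modules in degrees $0$ through $j$.

We say that a DG $\W$-module $N$ is \emph{admissible} if it comes with a morphism $N\to N^0$ whose fibre is an iterated extension of modules $T\langle k,l\rangle$ with
\begin{equation}\label{eq:adm}
0\leq k\leq52\qquad\text{and}\qquad10+\tfrac34k\leq l\leq52.
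\end{equation}
An admissible module is finite. Its reduction is quasi-isomorphic to a complex of finitely generated free $S^+$-modules, in degrees $0$ through $54$ and with $\ell\leq53$.

The next lemma embeds the top homology of $\overline N$, locally, in a module of large weight.

\begin{lemma}\label{embed}
Let $N$ be admissible, let $1\leq i,j\leq54$, and suppose that $\overline N[s_i^{-1}]$ has length at most $j$. Put $\beta=10+\frac34(j+2)$. Then there are a finite-dimensional $Y_i$-module $G$, in degree $0$ and with $\beta-2\leq\ell\leq53$, and a morphism of DG $\D\otimes R_i$-modules
$$\phi\colon N[s_i^{-1}]\longrightarrow(\D\otimes S_i^+\otimes G)[j],$$
such that the induced map $H_j(\overline N\Lt_{S^+}L)\to L\otimes G$ is injective for every $S_i^+$-module $L$.
\end{lemma}

\begin{proof}
All modules in this proof are localized at $s_i$. Represent $\overline N$ by a complex $P_j\to\dots\to P_0$ of finitely generated projectives with $\ell\leq53$. Choose a split embedding $P_j\to S_i^+\otimes F$, where $F$ is a finite-dimensional vector space with $\ell\leq53$. This gives a morphism $\phi_0\colon\overline N\to(S_i^+\otimes F)[j]$ that is injective on $H_j(\overline N\Lt L)$ for every $L$.

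We first extend $t\phi_0$ along the map $t\overline N\to N$ of \eqref{eq:tri}. The obstruction is a morphism from $\overline N[-1]$ to a module concentrated in degree $j+2$. It vanishes, since $\overline N$ has length at most $j$. We obtain an $S_i^+$-linear morphism
$$\psi\colon N\longrightarrow t(S_i^+\otimes F)[j].$$

Let $\widehat G=\Hom(Y_i,F)$ be the graded coinduced module. Since $R_i$ is free over $S_i^+$, the morphism $\psi$ is adjoint to an $R_i$-linear morphism
$$\widehat\psi\colon N\longrightarrow t(S_i^+\otimes\widehat G)[j].$$
Let $G\subseteq\widehat G$ be the submodule in weights $\ell\geq\beta-2$. It is finite-dimensional and has $\ell\leq53$. We claim that $\widehat\psi$ lifts to $t(S_i^+\otimes G)[j]$. The quotient
$$Q=t(S_i^+\otimes\widehat G/G)[j]$$
is concentrated in degree $j+2$ and in weights $\ell<\beta$. It suffices to show that every $R_i$-linear morphism $N\to Q$ is zero. Now $N$ is an iterated extension of $\W$, of $J[1]$, and of modules $T\langle k,l\rangle$ satisfying \eqref{eq:adm}. We treat these in turn.
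\begin{itemize}
\item By Lemma \ref{local}, the $R_i$-module $\W$ is free on generators of degrees $0$ and $2$. But $Q$ lies in degree $j+2\geq3$.
\item The module $J$ lies in weights $\ell\geq52$, and so it has a semifree resolution in these weights. But $\beta\leq52$.
\item Over $R_i$, the module $T\langle k,l\rangle$ is a direct sum of four copies of $S_i^+$, on which the generators of $Y_i$ act as zero. Each copy lies in a degree $k'$ and a weight $l'$ with $l'\geq10+\frac34k'$. The generators of $Y_i$ have $\ell\geq1$. So the bar resolution of such a copy is generated, in degree $k'+p$, by elements with
$$\ell\geq l'+p\geq10+\tfrac34(k'+p).$$
In degree $j+2$ this says that $\ell\geq\beta$.
\end{itemize}
In each case there is no non-zero morphism to $Q$, and the claim follows.

Finally, $\D\cong\Hom(\D,\Q t)$ as a $\D$-module. Hence the lift of $\widehat\psi$ is adjoint to a $\D\otimes R_i$-linear morphism $\phi$ as in the statement; the lift is $\phi$ followed by projection to the summand divisible by $t$. By the naturality of \eqref{eq:tri}, the reduction of $\phi$ followed by the evaluation map $G\to F$ is $\phi_0$. This gives the injectivity.
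\end{proof}

\begin{proposition}\label{lower}
There is an admissible module $N$ such that $\overline N[s_i^{-1}]$ has length at most $1$ for each $i=1,\dots,54$.
\end{proposition}

\begin{proof}
The module $N^0$ is admissible, and its localized reductions have length at most $54$. Suppose that $N$ is admissible and that each $\overline N[s_i^{-1}]$ has length at most $j$, where $2\leq j\leq54$. We construct an admissible module with $j-1$ in place of $j$.

For each $i$, take $G_i$ and $\phi_i$ from Lemma \ref{embed}. Let $\G_i$ be the $\D\otimes R_i$-module $T[s_i^{-1}]\otimes G_i$, with $Y_i$ acting on $G_i$. Shift and twist it so that its direct summand $(\D\otimes S_i^+)v\otimes G_i$ is the target of $\phi_i$. We regard $\phi_i$ as a morphism to $\G_i$.

Filtering $G_i$ by $\ell$ shows that $\G_i$ is an iterated extension of localized modules $T\langle j-1,l\rangle$ with $\beta-3\leq l\leq52$. By Lemma \ref{spread}, there is an iterated extension $E_i$ of such modules $T\langle j-1,l\rangle$ with $E_i[s_i^{-1}]\simeq\G_i$, and there is a morphism $N\to E_i$ that localizes to a unit multiple of $\phi_i$. Let $N'$ be the fibre of
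$$N\longrightarrow E=E_1\oplus\dots\oplus E_{54}.$$
Then $N'$ is an extension of $N$ by modules $T\langle j-2,l\rangle$ with
$$52\geq l\geq\beta-3=10+\tfrac34(j-2).$$
So $N'$ is admissible.

The complex $\overline E$ is quasi-isomorphic to a complex of free $S^+$-modules in degrees $j-1$ and $j$. Let $L$ be any $S_i^+$-module. The map $H_j(\overline N\Lt L)\to H_j(\overline E\Lt L)$ is injective, because its $i$th component is. The long exact sequence now gives $H_k(\overline{N'}\Lt L)=0$ for $k\geq j$. Thus $\overline{N'}[s_i^{-1}]$ has length at most $j-1$.
\end{proof}

The induction cannot be continued with $T$, whose reduction occupies two degrees. This is where we need the module of Section \ref{sec2}.

\section{Removing the Last Homology}\label{sec5}

Fix $N$ as in Proposition \ref{lower}. For each $i$, apply Lemma \ref{embed} with $j=1$ to obtain
$$\phi_i\colon N[s_i^{-1}]\longrightarrow(\D\otimes S_i^+\otimes G_i)[1],$$
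where $G_i$ lies in weights $11\leq\ell\leq53$. Write $Y_i=\Lambda(v_0)\otimes Y_i'$, where $Y_i'$ is generated by the remaining generators. We enlarge $G_i$ to the coinduced module $\Hom_{Y_i'}(Y_i,G_i)$. We may thus assume that
\begin{equation}\label{eq:Gi}
G_i=\Lambda(v_0)\otimes G_i',\qquad\text{with }10\leq\ell\leq53\text{ on }G_i,
\end{equation}
for a finite-dimensional $Y_i'$-module $G_i'$.

Nothing so far depends on the integer $r$ of Section \ref{sec2}, which we now choose. Let $c$ be a bound for $|\sigma|$ on the following finite set: an $S^+$-basis of $\overline{N^0}$, the generators $1$ of the modules $T\langle k,l\rangle$ from which $N$ is built, and bases of the $G_i$. Choose $r$ so that $\rho=2r+1\geq\max(2c,104)$, and put
$$\omega=\rho\ell+2\sigma.$$
From now on we keep only the weights $\omega$ and $\mu$. Since $\omega\equiv\ell$ modulo $2$, parity is unchanged. On the finite set just listed, we have
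\begin{equation}\label{eq:close}
|\omega-\rho\ell|\leq\rho.
\end{equation}
On $\W$ we have $\sigma\geq-\ell$. So $\W$ lies in weights $\omega\geq0$, its part with $\omega=0$ is $S$, and $J$ lies in weights $\omega\geq52(\rho-2)\geq51\rho$.

Put $m=3r+2$ and
$$\Gamma=\Q[s_0]/(s_0^m),\qquad\W'=\W/(s_0^m).$$
The algebra $\Gamma$ lies in weights $0\leq\omega\leq2m-2<3\rho$. Let $M$ be the module of Proposition \ref{seed}. We regard $B=H_0(M)$ as a $\Gamma$-module, with $s_0$ acting as $a$.

\begin{lemma}\label{seedlift}
There is a finite DG $\W'$-module $\M=S\otimes\widetilde M$ with the following properties.
\begin{itemize}
\item[(a)] The generators of each $Y_i'$ act as zero, and $\widetilde M$ is a DG module over $\D\otimes\Gamma\otimes\Lambda(v_0)$.
\item[(b)] Over $\D\otimes\Gamma$, we have $\widetilde M\simeq\D\otimes B$. In particular, $\overline\M\simeq S\otimes B$.
\end{itemize}
\end{lemma}

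\begin{proof}
Define a map of $S$-algebras $W\to S\otimes C$ by
$$s_0\mapsto a,\qquad v\mapsto v,\qquad v_0\mapsto y,\qquad x\mapsto x,\qquad x_0\mapsto2b,$$
sending all other $v_I$ and $x_I$ to zero. By \eqref{eq:dW}, it commutes with $d$. It also commutes with $\theta$ and preserves $\omega$ and $\mu$, where $\mu=0$ on $C$.

By \eqref{eq:thetamod}, the complex $(\D\otimes M,d+t\theta_M)$ is a DG module over $(\D\otimes C,d+t\theta)$. Its homology is $B\oplus tB$, which lies in weights at most $2r+2\rho=6r+2$. Let $\widetilde M$ be its quotient by the acyclic submodule in weights greater than $6r+2$. As $a^m$ has weight $6r+4$, it annihilates $\widetilde M$. So $\M=S\otimes\widetilde M$ is a DG $\W'$-module, and (a) holds.

For (b), consider the triangle $tB\to\widetilde M\to B$ over $\Gamma$. Its connecting morphism is an element of $\Ext^3_\Gamma(B,B)$ that lowers weight by $2\rho$. The module $B$ is the direct sum of $\Gamma/(s_0^{r+1})$ and a twist of $\Gamma/(s_0^r)$. The term of degree $3$ in its minimal resolution is generated in weights greater than $2m+2r$, which exceeds $2\rho+2r$. But $tB$ lies in weights at most $2\rho+2r$. So the connecting morphism vanishes, and there is a $\Gamma$-linear retraction $\widetilde M\to tB$. Its adjoint $\widetilde M\to\D\otimes B$ is $\D\otimes\Gamma$-linear and is an isomorphism on $H_2$. It is also an isomorphism on $H_0$, because $t\colon H_0\to H_2$ is bijective for both modules.
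\end{proof}

\begin{lemma}\label{last}
For each $i$ there is a finite-dimensional $\Gamma\otimes Y_i$-module $G_i''$, in degree $0$ and in weights $9\rho\leq\omega<57\rho$, such that:
\begin{itemize}
\item[(a)] $G_i''$ contains $\Gamma\otimes G_i$ as a submodule;
\item[(b)] $\D\otimes S_i\otimes G_i''$ is an iterated extension of twists of $\M[s_i^{-1}]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B'=B\otimes\Q[\zeta]/(\zeta^{m-r})$, where $\zeta$ has weight $2$ and $s_0$ acts as $a+\zeta$. Since $a^{r+1}B=0$, we have $s_0^mB'=0$. Also
$$s_0^{m-1}(m_0\otimes1)=\binom{m-1}{r}\,m_{2r}\otimes\zeta^{m-r-1}\neq0.$$
So $B'$ is a $\Gamma$-module containing a copy of $\Gamma$. It lies in weights $0$ through $2m-2$. Put $G_i''=B'\otimes G_i$, with $Y_i$ acting on $G_i$. Then (a) holds, and the bounds on $\omega$ follow from \eqref{eq:Gi} and \eqref{eq:close}.

Filter $G_i''=B'\otimes\Lambda(v_0)\otimes G_i'$ by the powers of $\zeta$ and of the augmentation ideal of $Y_i'$. This shows that $\D\otimes S_i\otimes G_i''$ is an iterated extension of twists of
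$$S_i\otimes\Lambda(v_0)\otimes(\D\otimes B)\ \simeq\ S_i\otimes\Lambda(v_0)\otimes\widetilde M.$$
Here $v_0$ acts by multiplication on $\Lambda(v_0)$, the generators of $Y_i'$ act as zero, and we have used Lemma \ref{seedlift}(b). The action map $\Lambda(v_0)\otimes\widetilde M\to\widetilde M$ is a surjection of DG modules over $\D\otimes\Gamma\otimes\Lambda(v_0)$. Its kernel consists of the elements $v_0\otimes n-1\otimes v_0n$, and is isomorphic to the twist of $\widetilde M$ by the weight of $v_0$. This proves (b).
\end{proof}

Let $\mathcal I\subset\W'$ be the DG ideal of all elements of weight $\omega\geq51\rho$.

\begin{proposition}\label{discrete}
There are a DG $\W'$-module $\N$ and a morphism $\pi\colon\N\to\W'/\mathcal I$ such that:
\begin{itemize}
\item[(a)] the homology of $\overline\N$ is concentrated in degree $0$, is finitely generated over $S$, and lies in weights $\omega<57\rho$;
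\item[(b)] $\pi$ is a quasi-isomorphism in weights $\omega<9\rho$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $N'=N\Lt_{\Q[s_0]}\Gamma$. Tensoring $\phi_i$ with $\Gamma$ and using Lemma \ref{last}(a), we obtain a morphism
$$N'[s_i^{-1}]\longrightarrow(\D\otimes S_i\otimes G_i'')[1].$$
Its reduction is injective on $H_1$, by the case $L=\Gamma\otimes S_i$ of Lemma \ref{embed}. By Lemmas \ref{spread} and \ref{last}(b), a unit multiple of it is the localization of a morphism $N'\to E_i[1]$, where $E_i$ is an iterated extension of twists of $\M$. By Lemma \ref{seedlift}(b), the reduction $\overline{E_i}$ is a finitely generated free $S$-module in degree $0$. Its localization is $S_i\otimes G_i''$, so it lies in weights $9\rho\leq\omega<57\rho$.

Let $\N$ be the fibre of $N'\to(E_1\oplus\dots\oplus E_{54})[1]$. Then $\overline\N$ is quasi-isomorphic to a complex
$$0\to F_{54}\to\dots\to F_1\to F_0\to0$$
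of finitely generated free $S$-modules. By \eqref{eq:close}, these may be taken in weights $\omega<57\rho$. After inverting $s_i$, the complex $\overline{N'}$ has no homology above degree $1$, and $H_1(\overline{N'})$ maps injectively to $H_0(\overline{E_i})$. Hence $H_k(\overline\N)[s_i^{-1}]=0$ for all $k\geq1$ and all $i$. In other words, $H_k(\overline\N)$ has finite length and is supported at the origin, for $k\geq1$.

We now use the acyclicity lemma \cite[Lem.1.8]{PS}, in the following form. Let $0\to F_n\to\dots\to F_0$ be a complex of finitely generated free modules over a noetherian local ring of depth at least $n$. If its homology has finite length in positive degrees, then its homology is zero in positive degrees. The localization of $S$ at the origin has depth $54$, so (a) follows.

Since $J$ lies in weights $\omega\geq51\rho$, we may define $\pi$ as the composite
$$\N\longrightarrow N'\longrightarrow N^0\otimes_{\Q[s_0]}\Gamma\longrightarrow\W'/\mathcal I.$$
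The fibres of these three maps have homology in weights $\omega\geq9\rho$. For the second map this follows from \eqref{eq:adm} and \eqref{eq:close}. This proves (b).
\end{proof}

\section{The Formal Space}\label{sec6}

So far $\N$ is only a module. However, it differs from $\W'/\mathcal I$ in a range of weights narrow enough for it to be a square-zero extension.

\begin{proposition}\label{algebra}
The module $\N$ is quasi-isomorphic to a graded-commutative DG $\W'$-algebra $A$.
\end{proposition}

\begin{proof}
By Proposition \ref{discrete}(b), there is a morphism $\W'\to\N$ whose composite with $\pi$ is the projection, and it is a quasi-isomorphism in weights $\omega<9\rho$. Since $\W'$ lies in weights $\omega\geq0$, we may take $\N$ to be semifree, on a cycle $n_0$ of weight $0$ together with other generators of weight $\omega\geq9\rho$. Then $\pi$ is a map of DG modules with $\pi(n_0)=1$, and it is bijective in weights $\omega<9\rho$.

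By Proposition \ref{discrete}(a) and \eqref{eq:tri}, the homology of $\N$ lies in weights $\omega<59\rho$. Let $A$ be the quotient of $\N$ by the acyclic submodule in weights $\omega\geq60\rho$. Let $Z$ be the kernel of the induced map $A\to\W'/\mathcal I$. Then $Z$ lies in weights $\omega\geq9\rho$, and so
$$\mathcal I\cdot Z=0.$$
Give $\W'\oplus Z$ the algebra structure in which $Z$ is an ideal of square zero. The map $\W'\oplus Z\to A$ sending $(w,n)$ to $wn_0+n$ is surjective, and its kernel is
$$\{(u,-un_0)\mid u\in\mathcal I\}.$$
Since $\mathcal I\cdot Z=0$, this kernel is a DG ideal. So $A$ is a DG algebra with unit $n_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $H=H_0(A)$. By Proposition \ref{discrete}(a) and \eqref{eq:tri}, we have $H=H_0(\overline A)$, and the homology of $A$ is $H\oplus tH$. As an $S$-module, $H$ is generated by $1$ and finitely many homogeneous elements of weight $\omega>0$. In particular, $H$ is a finitely generated algebra.

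Choose an odd integer $q$, and replace the two weights by the single weight $q\omega+2\mu$. This does not change parity. For $q$ large, the new weight is at least $2$ on all generators of $\W$ and of $H$. So $H$, graded by this weight, is a connected graded-commutative algebra with $H^1=0$. Let $X$ be the formal space with cohomology $H$, and let $(\Lambda V,d)$ be its bigraded model \cite{HS}.

Factor $\W\to A$ through a quasi-isomorphism $\W\otimes\Lambda V'\to A$, by adjoining free generators of non-negative degree and positive weight. Write $\Lambda V''=W\otimes\Lambda V'$. The algebra $\W\otimes\Lambda V'$ has the form
$$(\D\otimes\Lambda V'',\ d+t\theta),$$
where $d$ and $\theta$ are derivations of $\Lambda V''$ extending those of $W$. The equation $(d+t\theta)^2=0$ says that $d^2=0$ and $d\theta+\theta d=0$. This algebra is free over $\D$, so $(\Lambda V'',d)$ computes $\overline A$. Thus $(\Lambda V'',d)$ is a free resolution of $H$, and $\theta$ is a derivation cycle of it, of degree $-3$, with $\theta(x)=1$.

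The bigraded model is the minimal free resolution of $H$. So there are quasi-isomorphisms $\iota\colon\Lambda V\to\Lambda V''$ and $p\colon\Lambda V''\to\Lambda V$, preserving degree and weight, with $p\iota=\mathrm{id}$. Moreover, $\iota$ induces an isomorphism from $V$ to the homology of the complex of indecomposables of $\Lambda V''$. The map $\theta'=p\theta\iota$ is a derivation cycle of $\Lambda V$ that lowers the lower degree by $3$.

Let $\varepsilon$ be the augmentation of $\Lambda V''$. The linear form $\varepsilon\theta$ vanishes on decomposables and on boundaries, so it is defined on the homology of the indecomposables. By \eqref{eq:dW}, the element $dx$ is decomposable. Hence $x$ defines a class in this homology, on which $\varepsilon\theta$ takes the value $1$. Let $x'\in V_3$ be the corresponding element. Then $\theta'(x')$ has weight $0$ and augmentation $1$, so that $\theta'(x')=1$. Thus $x'$ is a Gottlieb element in $V_3$, of odd cohomological degree $2q\rho-3$.
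\end{proof}

\begin{remarks}\label{rem:end}
We close with two comments on the example.
\begin{itemize}
\item[(1)] The cotangent complex of $H$ is $H\otimes V$, and its third cotangent module is the cokernel of $H\otimes V_4\to H\otimes V_3$ (cf.\ \cite{BI}). The cycle $\theta'$ induces an $H$-linear map from this module to $H$ that sends $x'$ to $1$. So the module has a free summand.
\item[(2)] The algebra $H$ is a finite $S$-module containing $S$, and so it has Krull dimension $54$. The proof uses this dimension in an essential way, through the acyclicity lemma. It also uses cohomology classes of odd degree. It therefore does not decide Conjecture \ref{conj:J} for finite complexes, or for spaces with evenly graded cohomology.
\end{itemize}
\end{remarks}

\end{document}
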